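\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\OO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\cC{\mathcal{C}}
\def\cX{\mathcal{X}}
\def\mm{\overline{\mathcal{M}}}
\def\tm{\widetilde{\mathcal{M}}}

\begin{document}
\title{The slopes of moduli spaces of curves of consecutive genera}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The birational type of the moduli space $\mm_g$ of stable curves is governed by its effective divisors of small slope, and so is that of its modular covers. For instance, the determination in \cite{F1} of the Kodaira dimension of the moduli space of even spin curves combines such divisors with the theta-null divisor. For $g\geq 3$ we set
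$$s_g:=\inf\frac{a}{b_0},$$
where the infimum runs over the effective divisors $D\equiv a\lambda-\sum_{i=0}^{[g/2]}b_i\delta_i$ on $\mm_g$ having no boundary component and satisfying $b_0>0$. Thus $s_g$ is a lower bound for the slope $s(\mm_g)$ of Harris and Morrison \cite{HMo}. In this paper we compare these invariants in consecutive genera:

\begin{theorem}\label{main}
For $g\geq 3$ and $r:=[\sqrt g\,]$ one has
$$s_g-s_{g+1}\ \leq\ \frac{12-s_g}{2g-2}\left(\frac43-\frac{(r+1)(10-s_{g+1})}{6(g-1)}\right).$$
Moreover, $12-s_{g+1}\leq \bigl(1+\frac{2}{3(g-1)}\bigr)(12-s_g)$.
\end{theorem}

Upper bounds for $s_g$ come from explicit divisors. They show that $\mm_g$ is of general type for $g\geq 22$, cf. \cite{HM}, \cite{EH}, \cite{FJP}, and Farkas \cite{F2} has very recently lowered the first known genus of general type to $19$, by means of a divisor of slope $845/132$. Lower bounds close to the truth have come from pencils of curves on surfaces. These reach genus $16$, where Farkas and Verra \cite{FV} proved that the moduli space is uniruled. For arbitrary genus there are the bounds of order $1/g$ of \cite{HMo} and \cite{P}, the latter being $60/(g+4)$. Bakker and Grushevsky \cite{BG} have shown that $s(\mm_g)$ has order $(\log g)^{-2}$ as $g\to\infty$.

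Theorem \ref{main} carries the information provided by the pencils in genus $16$ into the range where $\mm_g$ is of general type:

\begin{theorem}\label{lower}
For every $g\geq 16$ one has
$$s(\mm_g)\geq s_g\geq 12-\frac{11}{2}\Bigl(\frac{2g-3}{29}\Bigr)^{2/3}.$$
For $17\leq g\leq 24$ the following sharper bounds hold:
$$\begin{array}{c|cccccccc}
g&17&18&19&20&21&22&23&24\\ \hline
s_g>&6.29&6.09&5.89&5.70&5.51&5.32&5.14&4.97
\end{array}$$
\end{theorem}

The first inequality improves on \cite{P} for $16\leq g\leq 40$. Read in the opposite direction, Theorem \ref{main} and the divisor of \cite{F2} give $s(\mm_{18})<6.586$.

The question which motivated this work is the Kodaira dimension of $\mm_{17}$ and $\mm_{18}$, and we do not settle it. In both genera our estimates leave the critical value $13/2$ inside the interval of possible slopes.

We outline the proof of Theorem \ref{main}. An effective divisor $D$ on $\mm_{g+1}$ restricts on the boundary to a symmetric correspondence $\Gamma$ on the universal curve of genus $g$. Restriction to $\Delta_0$ is a familiar device, see \cite{CR}, \cite{FP} and \cite{FV}. The closest precedent for our argument is \cite{BG}, Section 2.5, where one returns from pointed curves to $\mm_g$ by intersecting with nef cotangent classes. For large $g$, that operation gives an inequality as in Theorem \ref{main} with the factor in parentheses replaced by approximately $2$.

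We instead let $\Gamma$ act on the effective divisors of the universal curve. If $\Gamma$ has no component pulled back from one of the two factors, this action preserves effectivity. After normalization, it translates every class by a fixed multiple of
$$(2g-2)(a\lambda-b_0\delta_0)+b_0\kappa .$$
Since the action can be repeated indefinitely, this class must be a limit of effective ones, which gives the factor $1$ in place of $2$. The components pulled back from the factors are controlled by their discriminants and account for the constant $4/3$. Finally, a nef class on $C\times C$ found by Kouvidakis \cite{K} limits the share of $\Gamma$ that such components can take.

\section{Effective divisors on the universal curve}

We work over $\mathbb C$ with moduli stacks and rational divisor classes, and we fix $g\geq 3$. Let $\tm_g\subset\mm_g$ be the open substack of curves which are smooth, or irreducible with one node. Its Picard group is freely generated by $\lambda$ and $\delta_0$, and
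$$s_g=\inf\{s\in\mathbb Q: s\lambda-\delta_0 \mbox{ is an effective class on }\tm_g\}.$$

A general point of $\cM_g$ lies on a complete curve in $\cM_g$ on which $\lambda$ has positive degree. Hence every effective class on $\tm_g$ has non-negative $\lambda$-coefficient, and $s_g\geq 0$. Since $12\lambda-\delta$ is ample on $\mm_g$, we also have $s_g<12$. It follows that the linear form
$$d:\mathrm{Pic}(\tm_g)_{\mathbb Q}\rightarrow\mathbb R,\qquad d(\lambda):=1,\quad d(\delta_0):=s_g$$
is non-negative on all effective classes.

Let $f:\cC\rightarrow\tm_g$ be the universal curve and $\omega$ the class of its relative dualizing sheaf. The stack $\cC$ is smooth, the fibres of $f$ are integral, and
$$f_*(\omega)=2g-2,\qquad \kappa:=f_*(\omega^2)=12\lambda-\delta_0 .$$
We set
$$\eta:=\frac{d(\kappa)}{2g-2}=\frac{12-s_g}{2g-2}>0 .$$

By \cite{AC}, the integral Picard group of $\cC$ is freely generated by $\omega$, $\lambda$ and $\delta_0$. Every divisor on $\cC$ therefore has class $k\omega+N$, where $k$ is an \emph{integer} and $N$ is pulled back from $\tm_g$. A prime divisor on $\cC$ is \emph{horizontal} if it dominates $\tm_g$, in which case $k\geq 1$. Any other prime divisor is the inverse image of a prime divisor on $\tm_g$.

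\begin{definition}\label{tau}
For an effective divisor $Z\equiv k\omega+N$ on $\cC$ with $k>0$, we put $t(Z):=-d(N)/k$. We denote by $\tau$ the supremum of $t(Z)$ over all such divisors.
\end{definition}

Such divisors exist, for instance the divisor of Weierstrass points. Discarding the non-horizontal components of $Z$ does not decrease $t(Z)$. Thus $\tau$ is also the supremum of $t(Z)$ over the horizontal prime divisors.

The next estimate is the classical use of adjunction on a fibred surface, applied over the whole moduli space.

\begin{proposition}\label{disc}
One has $\tau\leq \frac23\eta$. In particular, $\tau$ is finite.
\end{proposition}

\begin{proof}
Let $Z\equiv k\omega+N$ be a horizontal prime divisor. The locus of curves whose fibre lies entirely in $Z$ has codimension at least $2$ in $\tm_g$, for otherwise $Z$ would be the inverse image of a divisor. Over the complement of this locus, $Z$ is a relative Cartier divisor, hence finite and flat. It is generically \'etale, because it is reduced.

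The relative dualizing sheaf of $Z$ has class $(Z+\omega)_{|Z}$. The trace map is a section of this sheaf which does not vanish where $Z$ is \'etale. Pushing its divisor forward, we find that the class
$$f_*\bigl(Z\cdot(Z+\omega)\bigr)=k(k+1)\,\kappa+(2g-2)(2k+1)\,N$$
is effective on $\tm_g$. We apply $d$ and use that $k\geq 1$ to obtain
$$t(Z)\leq\frac{k+1}{2k+1}\,\eta\leq\frac23\,\eta .\qedhere$$
\end{proof}

\section{Correspondences on the universal curve}

Let $\cC^{\circ}\subset\cC$ be the smooth locus of $f$. Its complement has codimension $2$, so $\cC$ and $\cC^\circ$ have the same divisors and the same divisor classes. We consider the smooth stack
$$\cX:=\bigl(\cC\times_{\tm_g}\cC^{\circ}\bigr)\cup\bigl(\cC^{\circ}\times_{\tm_g}\cC\bigr)\subset\cC\times_{\tm_g}\cC,$$
with its projections $p_1,p_2:\cX\rightarrow\cC$, the classes $\omega_i:=p_i^*(\omega)$ and the diagonal $\Delta\subset\cX$.

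A prime divisor on $\cX$ will be called \emph{degenerate} if it equals $p_1^{-1}(Y)$ or $p_2^{-1}(Y)$ for a horizontal prime divisor $Y\subset\cC$. These inverse images are indeed prime divisors, since the projections are flat with integral fibres.

\subsection{Correspondences without degenerate components}

\begin{theorem}\label{iterate}
Let $\Gamma\equiv c(\omega_1+\omega_2)-b\Delta+L$ be an effective divisor on $\cX$, where $L$ is pulled back from $\tm_g$. If $\Gamma$ has no degenerate component, then
$$d(L)+c\,\eta\geq 0 .$$
\end{theorem}

\begin{proof}
Let $m:=(2g-2)c-b$ be the degree of $\Gamma$ on a general fibre of $p_2$. A non-degenerate prime divisor which dominates $\tm_g$ has positive degree on such a fibre. Therefore $m\geq 0$, and if $m=0$ then $\Gamma$ is the inverse image of an effective divisor on $\tm_g$. In that case $c=b=0$, because $\omega_1+\omega_2$ and $\Delta$ are numerically independent on $C\times C$. Then $L$ is effective and the statement holds.

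Assume now that $m>0$, and let $Z\equiv k\omega+N$ be a horizontal prime divisor on $\cC$. By hypothesis $p_1^{-1}(Z)$ is not a component of $\Gamma$, so $\Gamma\cdot p_1^*(Z)$ is an effective cycle of codimension $2$. The map
$$p_2:\cC\times_{\tm_g}\cC^{\circ}\rightarrow\cC^{\circ}$$
is proper. Hence
$$Z':=p_{2*}\bigl(\Gamma\cdot p_1^*(Z)\bigr)$$
is an effective divisor on $\cC^\circ$, which we identify with its closure in $\cC$. To compute its class we use the formulas
$$p_{2*}(\omega_1^2)=\kappa,\qquad p_{2*}(\omega_1\cdot\omega_2)=(2g-2)\omega,\qquad p_{2*}(\omega_1\cdot\Delta)=\omega,$$
$$p_{2*}(\omega_1\cdot L)=(2g-2)L,\qquad p_{2*}(\Gamma\cdot N)=mN .$$
They give
$$Z'\equiv km\,\omega+mN+k\bigl(c\kappa+(2g-2)L\bigr),$$
and consequently
$$\tau\geq t(Z')=t(Z)-\frac{2g-2}{m}\bigl(c\,\eta+d(L)\bigr).$$
The last term does not depend on $Z$. Taking the supremum over $Z$, and using that $\tau$ is finite by Proposition \ref{disc}, we conclude that $c\,\eta+d(L)\geq 0$.
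\end{proof}

\subsection{Arbitrary symmetric correspondences}

Let $C$ be a very general curve of genus $g$, let $F_1,F_2$ be the numerical classes of the fibres of the two projections of $C\times C$, and set $r:=[\sqrt g\,]$. Kouvidakis \cite{K} proved that the class
\begin{equation}\label{nef}
\Bigl(1+\frac gr\Bigr)(F_1+F_2)-\Delta
\end{equation}
is nef. His result is stated on the symmetric square of $C$, and (\ref{nef}) is the pull-back of his class.

\begin{lemma}\label{kouv}
If the class $c(\omega_1+\omega_2)-b\Delta+L$ is effective on $\cX$, then
$$c\geq 0\quad\mbox{ and }\quad (2g-2)\,c\geq(r+1)\,b .$$
\end{lemma}

\begin{proof}
Put $A:=(2g-2)c$. For very general $C$, the class $A(F_1+F_2)-b\Delta$ is represented by an effective divisor on $C\times C$. We have $F_i^2=0$, $F_1\cdot F_2=F_i\cdot\Delta=1$ and $\Delta^2=2-2g$. Intersecting with the class (\ref{nef}) gives
$$\frac{2g}{r}\bigl(A-(r+1)b\bigr)\geq 0 .$$

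The class $(g-1)(F_1+F_2)+\Delta$ is nef as well, being the pull-back of the theta divisor under the difference map. Intersecting with it gives $2gA\geq 0$.
\end{proof}

\begin{theorem}\label{symm}
Let $\Gamma\equiv c(\omega_1+\omega_2)-b\Delta+L$ be an effective divisor on $\cX$ which is invariant under the exchange of the two factors. Then
$$-d(L)\leq\eta\left(\frac43\,c-\frac{(r+1)\max\{b,0\}}{6(g-1)}\right).$$
\end{theorem}

\begin{proof}
By symmetry we can write
$$\Gamma=\Gamma'+p_1^*(Y)+p_2^*(Y),$$
where $\Gamma'$ is effective without degenerate components and $Y\equiv k\omega+N$ is a sum, possibly empty, of horizontal prime divisors. Then
$$\Gamma'\equiv (c-k)(\omega_1+\omega_2)-b\Delta+(L-2N).$$
Theorem \ref{iterate} gives $-d(L)+2d(N)\leq(c-k)\eta$, and Proposition \ref{disc} gives $-2d(N)\leq\frac43k\eta$. Adding the two, we get
$$-d(L)\leq\eta\Bigl(\frac43\,c-\frac{c-k}{3}\Bigr).$$
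Finally, Lemma \ref{kouv} applied to $\Gamma'$ shows that
$$c-k\geq \frac{(r+1)\max\{b,0\}}{2g-2}.\qedhere$$
\end{proof}

\section{The comparison of slopes}

The contraction morphism $\mm_{g,2}\rightarrow\mm_{g,1}\times_{\mm_g}\mm_{g,1}$ is an isomorphism away from the locus where both points lie at the same node. We may therefore regard $\cX$ as an open substack of $\mm_{g,2}$. Under this identification $\Delta$ is the divisor of curves with a rational tail carrying both marked points, and $\psi_i=\omega_i+\Delta$ for $i=1,2$.

Let $\xi:\cX\rightarrow\mm_{g+1}$ be the map identifying the two marked points. Its image is dense in $\Delta_0$. The standard formulas for clutching maps, cf. \cite{ACG} Chapter XVII, read
\begin{equation}\label{pull}
\begin{gathered}
\xi^*(\lambda)=\lambda,\qquad \xi^*(\delta_0)=\delta_0-\omega_1-\omega_2-2\Delta,\\
\xi^*(\delta_1)=\Delta,\qquad \xi^*(\delta_i)=0\ \mbox{ for } i\geq 2 .
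\end{gathered}
\end{equation}

\vskip 4pt
\noindent\emph{Proof of Theorem \ref{main}.}
Let $D\equiv a\lambda-\sum b_i\delta_i$ be an effective divisor on $\mm_{g+1}$ without boundary components and with $b_0>0$.

Attaching a pencil of plane cubics to a general pointed curve of genus $g$ produces curves which sweep out $\Delta_1$. They have degrees $1$, $12$, $-1$ on $\lambda$, $\delta_0$, $\delta_1$ respectively, and degree $0$ on the other boundary classes. Since $D$ does not contain $\Delta_1$, we get $a-12b_0+b_1\geq 0$, that is,
\begin{equation}\label{tail}
b_1-2b_0\geq 10b_0-a .
\end{equation}

Since $D$ does not contain $\Delta_0$, the pull-back $\xi^*(D)$ is an effective divisor on $\cX$. It is invariant under the exchange of the factors, and by (\ref{pull}) its class is
$$\xi^*(D)\equiv b_0(\omega_1+\omega_2)-(b_1-2b_0)\Delta+(a\lambda-b_0\delta_0).$$
We apply Theorem \ref{symm} with $d(L)=a-b_0s_g$, use (\ref{tail}), and divide by $b_0$. This yields
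$$s_g-\frac a{b_0}\leq\frac{12-s_g}{2g-2}\left(\frac43-\frac{(r+1)\max\{10-a/b_0,\,0\}}{6(g-1)}\right).$$
Now let $a/b_0$ tend to $s_{g+1}$. The two entries of the maximum give the two inequalities of the theorem. \hfill $\Box$

\vskip 6pt
\noindent\emph{Proof of Theorem \ref{lower}.}
By \cite{FV}, Theorem 2 and Section 3, the divisor $\Delta_0\subset\mm_{16}$ is swept out by rational curves $R$ which are disjoint from $\Delta_1,\ldots,\Delta_8$ and satisfy $R\cdot K_{\mm_{16}}=0$ and $R\cdot\delta_0>0$. Thus
$$13\,R\cdot\lambda=2\,R\cdot\delta_0>0 .$$
An effective divisor without boundary components has non-negative degree on $R$. Hence $s_{16}\geq 13/2$.

For every $n\geq 1$ one has
$$\log\Bigl(1+\frac2{3n}\Bigr)\leq\frac{2}{3n}\leq\frac23\log\frac{2n+1}{2n-1}.$$
The second inequality of Theorem \ref{main} therefore gives, for $g\geq 16$,
$$12-s_g\leq\frac{11}2\prod_{n=15}^{g-2}\Bigl(1+\frac2{3n}\Bigr)\leq\frac{11}2\Bigl(\frac{2g-3}{29}\Bigr)^{2/3}.$$

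To obtain the table we set $u_g:=1/(12-s_g)$ and $n:=g-1$. For $16\leq g\leq 24$ we have $r=4$, and the first inequality of Theorem \ref{main} can be rewritten as
\begin{equation}\label{rec}
u_{g+1}\geq\frac{12n^2u_g+5}{12n^2+8n+10}.
\end{equation}
Starting from $u_{16}\geq 2/11$, we find that $u_{17},\ldots,u_{24}$ exceed respectively
$$0.17523,\ \ 0.16925,\ \ 0.16380,\ \ 0.15879,\ \ 0.15418,\ \ 0.14991,\ \ 0.14595,\ \ 0.14225 .$$
The stated bounds follow from $s_g=12-1/u_g$. \hfill $\Box$

\vskip 6pt
We finish with the consequence in genus $18$ mentioned in the introduction.

\begin{theorem}
One has $6.09<s(\mm_{18})<6.586$.
\end{theorem}

\begin{proof}
The lower bound is part of Theorem \ref{lower}. By \cite{F2}, Theorem 2, there is an effective divisor on $\mm_{19}$ without boundary components having $a=845$ and $b_0=132$. Thus $u_{19}\leq 132/739$, and (\ref{rec}) for $g=18$ gives
$$3468\,u_{18}+5\leq 3614\cdot\frac{132}{739}.$$
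It follows that $u_{18}<0.1847$, hence $s_{18}<6.586$.

By \cite{FP}, Corollary 1.2, an effective divisor without boundary components satisfying $a/b_0\leq 71/10$ has $b_i\geq b_0$ for $1\leq i\leq 9$. Therefore $s(\mm_{18})=s_{18}$.
\end{proof}

\begin{remark}
The constant $4/3$ in Theorem \ref{main} comes only from Proposition \ref{disc}. If one knew that $\tau\leq\eta/2$, the same proof would give
$$(2g-1)s_g\leq(2g-2)s_{g+1}+12 .$$
Combined with \cite{F2}, this would yield $s(\mm_{18})\leq 15157/2310=6.561\ldots$, which is still larger than $13/2$. A further idea is thus needed to decide the Kodaira dimension of $\mm_{18}$.
\end{remark}

\end{document}
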